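# A short proof of Dencker's subelliptic resolvent estimate for semiclassical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dencker's resolvent estimate for semiclassical systems of subelliptic type, including those of infinite type. The main step is an $L^1$ bound for the derivative of the phase-space density $|Tv|^2$ along the Hamilton flow, where $T$ is the wave packet transform. The theorem then follows because a function on an interval is bounded by its mean plus its total variation. We use no preparation theorem, no quantized symplectic change of variables, no second microlocalization and no multiplier construction.

## 1. The theorem

### Notation

Write $X=(x,\xi)\in\mathbb R^{2n}$ and $\partial_j=\partial/\partial X_j$. Let $S$ denote the smooth, $h$-independent, matrix-valued functions on $\mathbb R^{2n}$ that are bounded with all their derivatives. For $0<h\le1$, let $a^w=a^w(x,hD)$ be the Weyl quantization.

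We use $\langle\cdot,\cdot\rangle$ and $|\cdot|$ in $\mathbb C^N$, and $(\cdot,\cdot)$ and $\|\cdot\|$ in $L^2$. Inner products are linear in the first argument. For a matrix $A$, put $\operatorname{Re}A=(A+A^*)/2$ and $\operatorname{Im}A=(A-A^*)/2i$. Constants are independent of $h$, of $\delta$, and of the functions being estimated.

The *bicharacteristics* of a hypersurface $\{p=0\}$, where $p$ is real and $dp\neq0$, are the integral curves in it of
$$H_p=\sum_{k=1}^n\big(\partial_{\xi_k}p\,\partial_{x_k}-\partial_{x_k}p\,\partial_{\xi_k}\big).$$

### Statement

Let $\phi$ be positive and non-decreasing on $(0,\infty)$. The following is [D1, Definition 5.15], written out in full.

**Definition.** An $N\times N$ symbol $P$ is of *subelliptic type $\phi$* if the following holds at every $X_0$ with $\det P(X_0)=0$. There are a neighbourhood $\omega$ of $X_0$, a smooth hypersurface $\Sigma\ni X_0$, a real smooth vector field $V$ transversal to $\Sigma$, and a smooth invertible matrix $M$, such that $Q=MP$ satisfies:

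- **(H1)** $\operatorname{Im}Q\ge0$ and $\operatorname{Re}(VQ)\ge c-CQ^*Q$ in $\omega$, with $c>0$.
- **(H2)** Near $X_0$ there is a smooth $Q$-invariant subbundle $\mathcal V$ of $\mathbb C^N$ with $\mathcal V(X_0)=\ker Q(X_0)^N$, such that $\operatorname{Re}\langle Q(X)b,b\rangle=0$ for $X\in\Sigma$ and $b\in\mathcal V(X)$.
- **(H3)** Let $\mu(X)$ be the least eigenvalue of $\operatorname{Im}Q(X)$. For all bicharacteristics $\gamma$ of $\Sigma$ and all $0<\delta\le\delta_0$, the set $\gamma\cap\omega\cap\{\mu\le\delta\}$ has arc length at most $C\phi(\delta)$.

Put
$$\psi(h)=\sup\{\delta>0:\ \delta\phi(\delta)\le h\}.$$
This is the solution of $\delta\phi(\delta)=h$ whenever there is one. We do not assume that $\phi$ is continuous.

**Theorem** (Dencker [D1, Theorem 5.20]). *Let $P\in S$ be an $N\times N$ symbol, and let $P(h)=P^w+O(h)$ in operator norm on $L^2(\mathbb R^n;\mathbb C^N)$. Let $z\in\mathbb C$. Assume that $(P(X)-z)^{-1}$ exists and is uniformly bounded for large $|X|$, and that $P-z$ is of subelliptic type $\phi$, where $\phi(0+)=0$. Then, for small $h$, the operator $P(h)-z$ is invertible and*
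$$\|(P(h)-z)^{-1}\|\le C/\psi(h).$$
*Consequently, for some $c_0>0$, the disc $|\zeta-z|\le c_0\psi(h)$ contains no spectrum of $P(h)$.*

The assumption at infinity is the condition $z\notin\Sigma_\infty(P)$ of [D1]. For $\phi(\delta)=\delta^{1/k}$ the bound is $Ch^{-k/(k+1)}$.

The condition $\phi(0+)=0$ is not printed in the statement in [D1], but it is assumed immediately after it and throughout the proof. It cannot be omitted: Section 6 shows that the statement is false for every $\phi$ with $\phi(0+)>0$. So we prove the theorem for every $\phi$ for which it holds.

The paper [D1] also proves a theorem on quasimodes and a non-trapping estimate (Theorems 3.10 and 4.15). We neither use nor reprove these.

### Earlier proofs

Dencker, Sjöstrand and Zworski [DSZ] proved the scalar finite type case. They used the Malgrange preparation theorem and localization in the Weyl–Hörmander calculus, adapting Hörmander's treatment of subellipticity.

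Sjöstrand [S] gave a second proof of that case, by estimating a semigroup on FBI spaces whose weights evolve by a Hamilton–Jacobi equation. His method also enlarges the spectrum-free disc by a logarithmic factor, which we do not address.

For systems and general $\phi$, the only proof I know is the original one. The later paper [D2] relies on its estimates. That proof takes up Section 6 and much of the appendix of [D1], and uses:

1. a symplectic change of variables that straightens $\Sigma$;
2. the matrix Malgrange preparation theorem;
3. an $h$-dependent frequency splitting, with commutator estimates for Lipschitz families of operators;
4. a second microlocalization, which reduces the problem to ordinary differential operators;
5. the construction of a multiplier for each of these operators;
6. a recombination of the localized estimates, using an inversion theorem of Bony and Chemin.

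### What is new

The new contribution is the proof. One inequality, Proposition 2, replaces steps 3–6. It holds for every symbol $pI+iF$ with $p$ real and scalar and $F\ge0$, where both may depend on all the variables. Hence step 1 is unnecessary, and step 2 is replaced by division by a defining function of $\Sigma$.

The model is the ordinary differential equation $(hD_t+iF)v=f$, for which
$$\tfrac h2\,\partial_t|v|^2=\langle Fv,v\rangle-\operatorname{Im}\langle f,v\rangle .$$
The first term on the right is non-negative, and its integral is at most $\|f\|\|v\|$. So the identity controls the total variation of $|v|^2$. We run the same argument in phase space.

The wave packet tools are classical. Lemma 1 is a version of the first-order conjugation formula for the FBI transform; compare Córdoba–Fefferman [CF] and Tataru [T]. Step 1 of Proposition 2 is the wave packet proof of the sharp Gårding inequality. Lerner [L] developed energy estimates with non-smooth multipliers quantized by wave packets, and our $L^1$ bound can be viewed as a dual form of that idea. The block triangular reduction that begins Lemma 3 follows [D1]. All of these steps are proved below.

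### Facts used

We use only the following basic properties of the Weyl calculus [Z, Chapter 4].

- **(W1)** For $a,b\in S$, the operator $a^w$ is bounded on $L^2$ uniformly in $h$, $(a^w)^*=(a^*)^w$, and $a^wb^w=(ab)^w+O(h)$ in operator norm.
- **(W2)** Let $g$ belong to the Schwartz space $\mathscr S(\mathbb R^n)$. If $r$ ranges over symbols with $|\partial^\alpha r(Y)|\le C_\alpha(1+|Y|)^2$ for all $\alpha$, then $r^w(y,D_y)g$ stays in a bounded subset of $\mathscr S$.

## 2. Wave packets

For a scalar $g\in\mathscr S(\mathbb R^n)$ and a vector-valued $u\in L^2$, put
$$g_X(y)=h^{-n/4}e^{i(y-x)\cdot\xi/h}\,g\Big(\frac{y-x}{\sqrt h}\Big),\qquad T_gu(X)=(2\pi h)^{-n/2}\int u(y)\,\overline{g_X(y)}\,dy .$$
The function $T_gu$ is smooth. Plancherel's theorem in $\xi$, followed by integration in $x$, gives
$$(T_fu,T_gv)=(u,v)\,(g,f).\tag{1}$$
Let $(Z_1,\dots,Z_{2n})=(y_1,\dots,y_n,D_{y_1},\dots,D_{y_n})$, where $D=-i\partial$.

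**Lemma 1.** *For $a\in S$ and $g\in\mathscr S$,*
$$T_ga^wu=a\,T_gu+\sqrt h\sum_{j=1}^{2n}(\partial_ja)\,T_{Z_jg}u+O_{L^2}(h\|u\|).\tag{2}$$
*In particular,*
$$T_ga^wu=a\,T_gu+O_{L^2}(\sqrt h\,\|u\|).\tag{3}$$

*Proof.* By linearity we may assume that $u$ is scalar and that $a$ is real and scalar. Then
$$T_ga^wu(X)=(2\pi h)^{-n/2}(u,a^wg_X).$$
A change of variables in the Weyl formula gives $a^wg_X=(b^w(y,D_y)g)_X$, where $b(Y)=a(X+\sqrt h\,Y)$. By Taylor's formula,
$$b(Y)=a(X)+\sqrt h\sum_j\partial_ja(X)\,Y_j+h\,r_{X,h}(Y),$$
with $|\partial_Y^\alpha r_{X,h}(Y)|\le C_\alpha(1+|Y|)^2$ uniformly in $X$ and $h$. The affine part produces the explicit terms in (2).

By (W2), the functions $r_{X,h}^w(y,D_y)g$ form a bounded subset of $\mathscr S$. Their coefficients in the orthonormal Hermite basis $(e_\alpha)_{\alpha\in\mathbb N^n}$ are therefore uniformly $O((1+|\alpha|)^{-n-1})$, as one sees by applying $(|y|^2+|D_y|^2)^{n+1}$. So the remainder in (2) is bounded pointwise by
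$$Ch\sum_\alpha(1+|\alpha|)^{-n-1}\,|T_{e_\alpha}u(X)|.$$
Since $\|T_{e_\alpha}u\|=\|u\|$ by (1), this function has $L^2$ norm $O(h\|u\|)$. ∎

From now on $g(y)=\pi^{-n/4}e^{-|y|^2/2}$ and $T=T_g$. By (1), $T$ is an isometry.

## 3. The main estimate

**Proposition 2.** *Let $q=pI+iF\in S$, where $p$ is real and scalar and $F=F^*\ge0$. Let $\lambda(X)$ be the least eigenvalue of $F(X)$. For $v\in L^2$, the density $\rho=|Tv|^2$ satisfies*
$$\int(\lambda+p^2)\,\rho\,dX+h\int|H_p\rho|\,dX\le C\big(\|q^wv\|\,\|v\|+h\|v\|^2\big).\tag{4}$$

*Proof.* Put $\mathcal E=\|q^wv\|\|v\|+h\|v\|^2$. Let $U_0=Tv$ and $U_j=T_{Z_jg}v$ for $1\le j\le2n$.

*Step 1: the first integral.* Let $f$ be one of $g,Z_1g,\dots,Z_{2n}g$. It is even or odd, so $(f,Z_jf)=0$ for every $j$. By (3) and (1),
$$\big((\partial_jF)T_{Z_jf}v,\,T_fv\big)=\big((\partial_jF)^wv,v\big)(f,Z_jf)+O(\sqrt h\,\|v\|^2)=O(\sqrt h\,\|v\|^2).$$
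Apply (2) with symbol $F$ and window $f$, and pair with $T_fv$. This gives
$$(F\,T_fv,T_fv)=\|f\|^2(F^wv,v)+O(h\|v\|^2).$$
Since $(F^wv,v)=\operatorname{Im}(q^wv,v)$, we conclude that
$$\int\langle FU_j,U_j\rangle\,dX\le C\mathcal E,\qquad 0\le j\le 2n.\tag{5}$$
The case $j=0$ bounds $\int\lambda\rho$. Also $q^*q=p^2+F^2$, so (3) and the boundedness of $q^w$ give
$$\int p^2\rho\,dX\le\|qU_0\|^2\le2\|q^wv\|^2+Ch\|v\|^2\le C\mathcal E .$$

*Step 2: a transport equation for $\rho$.* Differentiating the definition of $T$ gives, for $1\le k\le n$,
$$\partial_{x_k}U_0=\frac{i\xi_k}{h}U_0+\frac{i}{\sqrt h}U_{n+k},\qquad \partial_{\xi_k}U_0=-\frac{i}{\sqrt h}U_k .$$
Since $\partial_j\rho=2\operatorname{Re}\langle\partial_jU_0,U_0\rangle$, it follows that
$$\frac h2H_p\rho=-\sqrt h\sum_{j=1}^{2n}(\partial_jp)\operatorname{Im}\langle U_j,U_0\rangle .$$
Now apply (2) with symbol $q$, take the pointwise inner product with $U_0$, and take imaginary parts. We obtain
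$$\frac h2H_p\rho=\langle FU_0,U_0\rangle-\operatorname{Im}\langle Tq^wv,U_0\rangle+\sqrt h\sum_{j=1}^{2n}\operatorname{Re}\langle(\partial_jF)U_j,U_0\rangle+O_{L^1}(h\|v\|^2).\tag{6}$$

*Step 3: the right side of (6) is $O(\mathcal E)$ in $L^1$.* The first term is non-negative, so (5) bounds its $L^1$ norm. The second has $L^1$ norm at most $\|q^wv\|\|v\|$.

For the sum, apply Taylor's formula to $F\ge0$ with steps $\pm\sqrt h$ in the $j$-th coordinate. It gives
$$\pm\sqrt h\,\partial_jF\le F+Ch .$$
Evaluate these quadratic forms at $U_j+U_0$ and at $U_j-U_0$. By polarization,
$$2\sqrt h\,\big|\operatorname{Re}\langle(\partial_jF)U_j,U_0\rangle\big|\le\langle(F+Ch)U_j,U_j\rangle+\langle(F+Ch)U_0,U_0\rangle .$$
By (5) and (1), the integral of the right side is at most $C\mathcal E$. ∎

## 4. An algebraic normal form

**Lemma 3.** *Let $P$ be of subelliptic type and $\det P(X_0)=0$. Then near $X_0$,*
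$$P=L\begin{pmatrix}pI_K+iF&0\\0&I_{N-K}\end{pmatrix}R.\tag{7}$$
*Here $L$ and $R$ are smooth and invertible, $p$ is a real defining function of $\Sigma$, and $F$ is smooth and Hermitian with $F\ge c\mu I_K\ge0$ for some $c>0$.*

*Proof.* First work at $X_0$. If $Qb=0$, then $\langle(\operatorname{Im}Q)b,b\rangle=0$. Since $\operatorname{Im}Q\ge0$, this gives $(\operatorname{Im}Q)b=0$, and hence $Q^*b=0$. Thus $\ker Q$ is orthogonal to the range of $Q$. It follows that $\mathcal V(X_0)=\ker Q(X_0)^N=\ker Q(X_0)$. Let $K$ be the dimension of this space.

Choose a smooth unitary matrix $E=(E_1\ E_2)$ near $X_0$ whose first $K$ columns $E_1$ span $\mathcal V$. Since $\mathcal V$ is $Q$-invariant,
$$E^*QE=\begin{pmatrix}Q_{11}&Q_{12}\\0&Q_{22}\end{pmatrix}.$$
At $X_0$ we have $QE_1=0$ and $E_1^*Q=0$. So $Q_{11}$ and $Q_{12}$ vanish there, and $Q_{22}(X_0)$ is invertible because $Q(X_0)$ has rank $N-K$. The same two identities give $VQ_{11}=E_1^*(VQ)E_1$ at $X_0$. Hence $V\operatorname{Re}Q_{11}(X_0)>0$ by (H1).

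Choose a defining function $p$ of $\Sigma$ with $Vp(X_0)>0$. By (H2), $\operatorname{Re}Q_{11}$ vanishes on $\Sigma$. So $\operatorname{Re}Q_{11}=pG$ with $G$ smooth and Hermitian. Applying $V$ shows that $G(X_0)>0$. Near $X_0$, put
$$F=G^{-1/2}(\operatorname{Im}Q_{11})\,G^{-1/2}.$$
Since $\operatorname{Im}Q_{11}=E_1^*(\operatorname{Im}Q)E_1\ge\mu I_K$, we have $F\ge\mu G^{-1}\ge c\mu I_K$. Finally,
$$E^*MPE=\begin{pmatrix}G^{1/2}&Q_{12}\\0&Q_{22}\end{pmatrix}\begin{pmatrix}pI_K+iF&0\\0&I\end{pmatrix}\begin{pmatrix}G^{1/2}&0\\0&I\end{pmatrix},$$
which gives (7). ∎

## 5. Proof of the theorem

We may assume that $z=0$. For $u\in L^2$ put
$$\mathcal E(u)=\|P(h)u\|\,\|u\|+h\|u\|^2 .$$
By (3), the pointwise product $P\,Tu$ satisfies
$$\|P\,Tu\|^2\le2\|P(h)u\|^2+Ch\|u\|^2\le C\mathcal E(u).\tag{8}$$

We first show that every $X_0$ with $\det P(X_0)=0$ has an open neighbourhood $W$ such that, for all small $\delta\in(0,1]$,
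$$\int_W|Tu|^2\,dX\le C\Big(\frac1\delta+\frac{\phi(\delta)}h\Big)\mathcal E(u).\tag{9}$$

**Step 1: apply the main estimate.** Take the factorization (7). After multiplying $p$ and $F$ by a non-negative cutoff equal to $1$ near $X_0$, we may assume that $q=pI_K+iF\in S$ and that $F\ge0$ everywhere.

Let $\chi\in C_c^\infty$ equal $1$ near $X_0$ and be supported where (7) still holds. Let $R_1$ and $L_1$ consist of the first $K$ rows of $\chi R$ and $\chi L^{-1}$. Then $qR_1=L_1P$ on all of $\mathbb R^{2n}$. The last $N-K$ rows of $R$ agree with those of $L^{-1}P$, so near $X_0$,
$$|b|\le C\big(|R_1b|+|Pb|\big),\qquad b\in\mathbb C^N.\tag{10}$$

Put $v=R_1^wu$ and $\rho=|Tv|^2$. By (W1), $\|v\|\le C\|u\|$ and $q^wv=L_1^wP(h)u+O_{L^2}(h\|u\|)$. Proposition 2 and the identity $\int\rho=\|v\|^2$ therefore give
$$\int(\lambda+p^2)\rho\,dX+h\int\big(\rho+|H_p\rho|\big)\,dX\le C\mathcal E(u).\tag{11}$$

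**Step 2: integrate along the flow.** Since $dp(X_0)\ne0$ and $H_pp=0$, there are smooth coordinates $(t,s,w)\in\mathbb R\times\mathbb R\times\mathbb R^{2n-2}$ centred at $X_0$ in which
$$H_p=\partial_t,\qquad p=s.$$
To obtain them, take $p$ as one coordinate on a hypersurface transversal to $H_p$, and follow the flow. These coordinates are used only to compute integrals.

Let $W\Subset\omega$ be a small open coordinate box on which Lemma 3 and (10) apply, and let $J$ be its $t$-interval. On $W$, the measure $dX$ is comparable to $dt\,ds\,dw$, and $dt$ is comparable to arc length along the flow.

The curves $t\mapsto(t,0,w)$ are bicharacteristics of $\Sigma$. So (H3) gives
$$\big|\{t\in J:\ \mu(t,0,w)\le\delta\}\big|\le C\phi(\delta).\tag{12}$$

To use (12) away from $\Sigma$, let $X$ and $X'$ be the points with coordinates $(t,s,w)$ and $(t,0,w)$. Then $|X-X'|\le C|p(X)|$. Positivity of $F$ and Taylor's formula give
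$$F(X')\le F(X')+F(2X-X')\le2F(X)+Cp(X)^2 .$$
Taking least eigenvalues and using $c\mu\le\lambda$, we get
$$\mu(t,0,w)\le C\,(\lambda+p^2)(t,s,w).\tag{13}$$

Now fix $(s,w)$, and split $J$ according to whether $\mu(t,0,w)>\delta$. By (12) and (13),
$$\int_J\rho\,dt\le\frac C\delta\int_J(\lambda+p^2)\rho\,dt+C\phi(\delta)\sup_J\rho .$$
Moreover,
$$\sup_J\rho\le\frac1{|J|}\int_J\rho\,dt+\int_J|\partial_t\rho|\,dt .$$
Integrating in $(s,w)$ and using (11), we obtain
$$\int_W\rho\,dX\le C\Big(\frac1\delta+\frac{\phi(\delta)}h\Big)\mathcal E(u).$$
By (3), $R_1Tu=Tv+O_{L^2}(\sqrt h\,\|u\|)$. So (9) follows from (8) and from (10) with $b=Tu(X)$.

**Step 3: sum and choose $\delta$.** By the assumption at infinity, the set $\{\det P=0\}$ is compact. Cover it by finitely many of the sets $W$. Outside their union, $P^{-1}$ is uniformly bounded, so the integral of $|Tu|^2$ there is at most $C\mathcal E(u)$ by (8). Since $T$ is an isometry, for all small $\delta$ we have
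$$\|u\|^2\le C\Big(\frac1\delta+\frac{\phi(\delta)}h\Big)\big(\|P(h)u\|\,\|u\|+h\|u\|^2\big).\tag{14}$$

Because $\phi$ is positive and non-decreasing, $0<\psi(h)\to0$ as $h\to0$. Take $\delta=\psi(h)/2$. Then $\delta\phi(\delta)\le h$, so $1/\delta+\phi(\delta)/h\le4/\psi(h)$.

The definition of $\psi$ also gives $h<2\psi(h)\,\phi(2\psi(h))$. As $\phi(0+)=0$, it follows that $h/\psi(h)\to0$. For small $h$ we can therefore absorb the last term of (14), and we get
$$\psi(h)\|u\|\le C\|P(h)u\|.\tag{15}$$

**Step 4: the adjoint.** We have $P(h)^*=(P^*)^w+O(h)$, and $P^*$ satisfies the same assumption at infinity. Take adjoints in (7) and use $pI-iF=-(-pI+iF)$. This shows that $P^*$ has a factorization of the form (7), with the same $F$ and with $-p$ in place of $p$.

Steps 1–3 used the subelliptic hypothesis only through this factorization, the inequality $F\ge c\mu I_K$, and the bound (H3) for the function $\mu$. So (15) also holds for $P(h)^*$.

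Thus $P(h)$ is injective with closed and dense range, and $\|P(h)^{-1}\|\le C/\psi(h)$. By a Neumann series, $P(h)-\zeta$ is invertible for $|\zeta|\le\psi(h)/(2C)$. ∎

## 6. The condition $\phi(0+)=0$ is necessary

Suppose that $\phi(0+)>0$. Take $n=N=1$, $P(X)=e^{-|X|^2}$, $P(h)=P^w$ and $z=e^{-1}$. Then $P-z$ is bounded away from zero at infinity, and it vanishes exactly on the unit circle.

At a point $X_0$ of the circle, let $\Sigma$ be a short arc of the circle, and take $M=1$, $V=-X\cdot\partial_X$ and $\mathcal V=\mathbb C$. Conditions (H1) and (H2) hold near $X_0$. Condition (H3) holds because $\Sigma$ has finite length and $\phi$ is bounded below. So $P-z$ is of subelliptic type $\phi$.

By Mehler's formula, $P^w$ is diagonal in the semiclassical Hermite basis, with eigenvalues
$$\frac{(1-h)^k}{(1+h)^{k+1}},\qquad k=0,1,2,\dots$$
For $k\ge1$, this expression tends to $1$ as $h\to0$ and is less than $e^{-1}$ at $h=1/k$. It therefore equals $z$ at some $h_k\in(0,1/k)$. Hence $P(h_k)-z$ is not invertible along a sequence $h_k\to0$.

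In [D1] the case $\phi(0+)>0$ is referred to Theorem 4.15 of that paper. That theorem assumes a global escape function, which the local conditions (H1)–(H3) do not supply in this case.
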